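\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\DPic}{DPic}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
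\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\ZZ}{\mathbb Z}

\title[Beyond two-term and perverse equivalences]{Derived equivalences of symmetric algebras beyond two-term and perverse equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chuang and Rouquier asked whether every derived equivalence between symmetric algebras is a composite of perverse equivalences, and whether two derived equivalent symmetric algebras can at least be joined by such a composite. We show that both answers are negative, even if arbitrary two-term tilting complexes are allowed as further steps. We also give a symmetric $2$-Calabi--Yau tilted algebra for which these composites form a subgroup of infinite index in the derived Picard group.
\end{abstract}
\maketitle

\section{Introduction}

August \cite{Aug} determined the derived equivalences between contraction algebras of isolated cDV singularities. Up to algebra isomorphisms, all of them are composites of mutation equivalences and their inverses. Kortegaard \cite{Kor} constructed derived equivalences without using mutation. He works in a Frobenius category with a projective generator and a Hom-finite, idempotent complete, $2$-Calabi--Yau stable category. Any two maximal rigid objects with self-injective stable endomorphism algebras are then linked by a single derived equivalence, given by a two-term complex \cite[Cor.~3.7, Cor.~3.11]{Kor}.

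One would like to know whether such two-term equivalences generate everything, as they do in August's case. The problem is of interest for all symmetric algebras. In the introduction of \cite{CR}, Chuang and Rouquier ask the following.
\begin{enumerate}[label=(Q\arabic*)]
\item Is every derived equivalence between finite-dimensional symmetric algebras a composite of perverse equivalences?
\item Can two derived equivalent symmetric algebras at least be joined by some composite of perverse equivalences?
\end{enumerate}
We answer both questions negatively, even with all two-term equivalences admitted as additional steps. For (Q1) the counterexample is a $2$-Calabi--Yau tilted algebra.
\medbreak

\textbf{Elementary equivalences.} Let $k$ be an algebraically closed field. For a finite-dimensional $k$-algebra $A$, put $\cD(A)=\cD^b(\md A)$ and $\cK(A)=\cK^b(\proj A)$. A \emph{derived equivalence} is a functor given by a two-sided tilting complex. The derived self-equivalences of $A$, up to isomorphism, form the group $\DPic(A)$. For a Serre subcategory $\cA\subseteq\md A$, let $\cD_\cA(A)$ consist of the complexes with cohomology in $\cA$.

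\begin{definition}\label{def:elementary}
Let $G\colon\cD(A)\to\cD(B)$ be a derived equivalence.
\begin{enumerate}
\item $G$ is \emph{two-term} if $G^{-1}(B)$ is isomorphic to a complex of projectives concentrated in two adjacent degrees.
\item $G$ is \emph{perverse} \cite{CR} if there are chains of Serre subcategories $0=\cA_0\subseteq\dots\subseteq\cA_r=\md A$ and $0=\cB_0\subseteq\dots\subseteq\cB_r=\md B$, and integers $p_1,\dots,p_r$, with the following properties. The functor $G$ maps $\cD_{\cA_i}(A)$ onto $\cD_{\cB_i}(B)$, and for $Y\in\cD_{\cA_i}(A)$ we have
\[
H^j(Y)\in\cA_{i-1}\text{ for all }j\neq0\iff H^j(GY)\in\cB_{i-1}\text{ for all }j\neq-p_i .
\]
\item $G$ is \emph{elementary} if it is two-term or perverse.
\end{enumerate}
\end{definition}

Shifts, Morita equivalences, tilting mutations at arbitrary (possibly decomposable) summands, and Kortegaard's equivalences are all elementary. In a composite of elementary equivalences the intermediate algebras are arbitrary. Our main result answers (Q2).

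\begin{introthm}[Theorem \ref{thm:brauer}, Corollary \ref{cor:many}]\label{thm:A}
Let $n\geq5$ be coprime to $6$. For $a=1,2$, let $B_a$ be given by the quiver with vertices $\ZZ/n\ZZ$ and arrows $x_i\colon i\to i+1$, $y_i\colon i\to i+a$, and by the relations
\[
xy=yx=0,\qquad x^n=y^n .
\]
The symmetric algebras $B_1$ and $B_2$ are derived equivalent, but no composite of elementary equivalences joins them.

If $\operatorname{char}k\neq2$, there are arbitrarily large finite sets of connected, derived equivalent symmetric algebras, no two of which are joined by such a composite.
\end{introthm}

The second result shows that August's description does not extend to self-injective $2$-Calabi--Yau tilted algebras, even when mutations are replaced by all two-term equivalences.

\begin{introthm}[Theorem \ref{thm:torus}, Corollary \ref{cor:stab}]\label{thm:B}
Let $A$ be the Jacobian algebra of the once-punctured torus, a symmetric $2$-Calabi--Yau tilted algebra. There is an explicit $\Phi\in\DPic(A)$ such that no power $\Phi^m$ with $m\neq0$ is a composite of elementary equivalences. Thus these composites form a subgroup of infinite index in $\DPic(A)$. The space of stability conditions on $\cD(A)$ has infinitely many connected components.
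\end{introthm}

In contrast, the stability space of a contraction algebra is connected \cite{AW}.

Section 3 contains the two general tools. First, elementary equivalences preserve the group $\Pic_0(A)$ of Morita self-equivalences that fix every simple module (Theorem \ref{thm:invariant}). Second, every non-projective brick without self-extensions over a symmetric $2$-Calabi--Yau tilted algebra defines a derived self-equivalence (Theorem \ref{thm:twist}). Section 4 applies these to two examples. We make no claim about (Q1) and (Q2) for blocks of finite groups.
\medbreak

The closest earlier work is by Dugas \cite{Dug}. He used an automorphism fixing the vertices to find weakly symmetric algebras on which silting mutation \cite{AI} is not transitive, even at decomposable summands. That idea underlies Theorem \ref{thm:invariant}, and Theorems \ref{thm:A} and \ref{thm:B} provide symmetric examples. Chang, Haiden and Schroll \cite{CHS} used symmetries of surfaces to obstruct transitivity for exceptional sequences. Plamondon \cite{Pla} showed that the cluster-tilting graph of the once-punctured torus is disconnected; that failure is repaired by one shift, which is elementary. The derived equivalence in Theorem \ref{thm:A} comes from the classification by Opper and Zvonareva \cite{OZ}. The functor $\Phi$ is modelled on the $\mathbb P$-twists of Huybrechts and Thomas \cite{HT}, in the form given by Segal \cite{Seg}; compare also Grant \cite{Gra}. The identity component of $\Pic_0(A)$ is a derived invariant \cite{HS,Rou}, and our proof of Theorem \ref{thm:A} shows that the whole group is not.

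\section{Preliminaries}

\begin{setup}
The field $k$ is algebraically closed and $D=\Hom_k(-,k)$. Algebras are finite-dimensional unless they are dg algebras. Modules are right modules, complexes are graded cohomologically, and paths are composed from left to right.
\end{setup}

We use Keller's criterion \cite[8.1.4]{Kel}. A complex $X$ of $A$-$B$-bimodules is a two-sided tilting complex if and only if the following hold:
\begin{itemize}
\item $X_B$ is perfect and $\thick(X_B)=\cK(B)$;
\item $\Hom(X_B,X_B[i])=0$ for $i\neq0$;
\item the natural map $A\to\End(X_B)$ is bijective.
\end{itemize}

\begin{definition}
Let $\Pic_0(A)\subseteq\DPic(A)$ be the subgroup of those $H$ with $H(P)\cong P$ for every indecomposable projective module $P$.
\end{definition}

These are the Morita self-equivalences that fix every simple module up to isomorphism. If $A$ is given by a quiver with relations, then $\Pic_0(A)$ is the group of automorphisms fixing each vertex idempotent $e_i$, modulo those that are inner. An inner automorphism fixing each $e_i$ acts by a scalar on each space $e_i(\rad A/\rad^2A)e_j$.

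The next lemma is the open orbit argument of Dehy and Keller \cite{DK}.

\begin{lemma}\label{lem:orbit}
Let $f,f'\colon P^{-1}\to P^0$ be maps of finitely generated projective modules, with cones $T$ and $T'$. If $\Hom(T,T[1])=0=\Hom(T',T'[1])$, then $T\cong T'$.
\end{lemma}
\begin{proof}
The space $\Hom(T,T[1])$ is the cokernel of
\[
\End(P^0)\oplus\End(P^{-1})\longrightarrow\Hom(P^{-1},P^0),\qquad(u,v)\longmapsto uf-fv .
\]
This is the differential at the identity of the orbit map of $f$ for the group $\Aut(P^0)\times\Aut(P^{-1})$. So the orbit of $f$ is open, and likewise that of $f'$. Two non-empty open subsets of an affine space meet, so the orbits coincide.
\end{proof}

\begin{lemma}\label{lem:inverse}
The inverse of a two-term equivalence is two-term, and the inverse of a perverse equivalence is perverse.
\end{lemma}
\begin{proof}
For perverse equivalences, interchange the two chains and replace $p_i$ by $-p_i$.

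Let $G$ be two-term. After a shift, $T=G^{-1}(B)$ lies in degrees $-1$ and $0$. Then
\begin{align*}
H^i(GA)&=\Hom(T,A[i])=0&&\text{for }i>1,\\
\Hom(GA,B[i])&=H^i(T)=0&&\text{for }i>0 .
\end{align*}
Hence the minimal complex of projectives representing $GA$ lies in degrees $0$ and $1$.
\end{proof}

Now let $A$ be symmetric, with symmetrizing form $t$. There are natural isomorphisms
\begin{align}
D\Hom(Y,Z)&\cong\Hom(Z,Y)&&\text{for }Y\in\cK(A),\ Z\in\cD(A),\label{eq:dual}\\
D\uHom(M,N)&\cong\uHom(N,\Omega M)&&\text{for }M,N\in\md A.\label{eq:AR}
\end{align}
For an endomorphism $f$ of a bounded complex of finitely generated projectives, put
\[
\Tr(f)=\sum_i(-1)^i\,t(\operatorname{tr}f^i),
\]
where $\operatorname{tr}$ is the Hattori--Stallings trace. This vanishes on null-homotopic maps and is invariant under homotopy equivalences.

\begin{lemma}\label{lem:KR}
Let $A$ be symmetric and $2$-Calabi--Yau tilted, and let $M,N$ be indecomposable non-projective modules. Then $\Omega^4M\cong M$ and $\Ext^2(M,N)\cong D\Ext^1(N,M)$.
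\end{lemma}
\begin{proof}
Keller and Reiten \cite{KR} proved that the stable category of Cohen--Macaulay modules over a $2$-Calabi--Yau tilted algebra is $3$-Calabi--Yau. Here all modules are Cohen--Macaulay, so $D\uHom(M,N)\cong\uHom(N,\Omega^{-3}M)$. This gives the second claim. Comparison with \eqref{eq:AR} gives the first.
\end{proof}

\section{Derived equivalences}

We first show what elementary equivalences preserve.

\begin{theorem}\label{thm:invariant}
If $G\colon\cD(A)\to\cD(B)$ is a composite of elementary equivalences, then
\[
G\,\Pic_0(A)\,G^{-1}=\Pic_0(B).
\]
In particular, the groups $\Pic_0(A)$ and $\Pic_0(B)$ are isomorphic, and $H(G^{-1}B)\cong G^{-1}B$ for all $H\in\Pic_0(A)$.
\end{theorem}
\begin{proof}
We may assume that $G$ is elementary. By Lemma \ref{lem:inverse} it suffices to prove one inclusion. Let $H\in\Pic_0(A)$ and put $H'=GHG^{-1}$.

Suppose that $G$ is two-term. Let $P$ be an indecomposable projective $B$-module. Up to shift, $T=G^{-1}P$ is a complex $P^{-1}\to P^0$ of projectives with $\Hom(T,T[1])=0$. The complex $HT$ has the same property, and its terms are isomorphic to those of $T$. Lemma \ref{lem:orbit} gives $HT\cong T$, so $H'P\cong P$.

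Suppose that $G$ is perverse. The functors $H^{\pm1}$ commute with cohomology and preserve every Serre subcategory of $\md A$. Therefore $H'^{\pm1}$ preserve $\cD_{\cB_i}(B)$. Within this subcategory they preserve the condition that all cohomology outside degree $0$ lies in $\cB_{i-1}$.

We show by induction on $i$ that $H'^{\pm1}$ preserve $\cB_i$. Let $L\in\cB_i$. Suppose that the highest non-zero cohomology $N$ of $H'L$ is in degree $j>0$. Then $N\in\cB_{i-1}$, and there is a non-zero map $H'L\to N[-j]$. It yields a non-zero map $L\to(H'^{-1}N)[-j]$. This is impossible, since $H'^{-1}N$ is a module by induction. Similarly, a lowest non-zero cohomology $N$ in degree $j<0$ would give a non-zero map $(H'^{-1}N)[-j]\to L$, which is impossible. So $H'L\in\cB_i$, and the same argument applies to $H'^{-1}$.

Thus $H'$ restricts to a self-equivalence of $\md B$. It acts trivially on the Grothendieck group of $\cD(B)$, because $H$ acts trivially on that of $\cD(A)$. Hence it fixes every simple module and its projective cover.
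\end{proof}

Next we construct the self-equivalence needed for Theorem \ref{thm:B}. The following setup is assumed for the rest of this section.

\begin{setup}\label{set:M}
The algebra $A$ is symmetric, and $M$ is a non-projective $A$-module with
\[
\End(M)=k,\qquad\Ext^1(M,M)=\Ext^2(M,M)=0,\qquad\Omega^4M\cong M .
\]
\end{setup}

If $A$ is also $2$-Calabi--Yau tilted, then by Lemma \ref{lem:KR} it is enough that $M$ is non-projective with $\End(M)=k$ and $\Ext^1(M,M)=0$.

Choose a minimal projective resolution $P$ of $M$ that repeats with period $4$. The identity maps $P_{j+4}\to P_j$ define a chain map $\eta\colon P[-4]\to P$. It is surjective, so its cone $E$ is homotopy equivalent to
\[
P_3\longrightarrow P_2\longrightarrow P_1\longrightarrow P_0,
\]
placed in degrees $0,\dots,3$. Thus $E\in\cK(A)$, and there is a triangle
\begin{equation}\label{eq:E}
M[-4]\xrightarrow{\ \eta\ }M\xrightarrow{\ \iota\ }E\longrightarrow M[-3].
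\end{equation}
The only cohomology of $E$ is $H^0(E)\cong M\cong H^3(E)$.

\begin{lemma}\label{lem:E}
The complex $E$ is indecomposable. The space $\Hom(M,E[i])$ is one-dimensional for $i=0,3$ and zero otherwise.
\end{lemma}
\begin{proof}
A proper non-zero summand of $E$ would be perfect and isomorphic to a shift of $M$. This cannot happen, since $M$ is a non-projective module over a self-injective algebra.

By \eqref{eq:AR} we have $\Ext^3(M,M)\cong\uHom(M,\Omega M)\cong D\uHom(M,M)=k$. The map $\eta$ is invertible in the stable category, and $\Hom(M,M)=\uHom(M,M)$. So composition with $\eta$ is a bijection $\Ext^i(M,M)\to\Ext^{i+4}(M,M)$ for all $i\geq0$. Now apply $\Hom(M,-)$ to \eqref{eq:E}.
\end{proof}

Regard $S=k[\eta]$ as a dg algebra with $\eta$ in degree $4$ and zero differential. Then $P$ is a dg $S$-$A$-bimodule. For a complex $Y$ of $A$-modules and a dg $S$-module $V$, put
\[
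R(Y)=\Hom^\bullet_A(P,Y),\qquad
L(V)=\cone\bigl(V\otimes_kP[-4]\xrightarrow{\ \eta\otimes1-1\otimes\eta\ }V\otimes_kP\bigr).
\]
The complex $L(V)$ is homotopically projective and computes $V\otimes_S^{\mathrm L}P$. In particular $L(S)\cong M$ and $L(k)=E$, and $L$ takes the augmentation $S\to k$ to $\iota$. Evaluation gives a chain map $LR(Y)\to Y$ that is natural in $Y$. Define
\[
\Phi(Y)=\cone\bigl(LR(Y)\to Y\bigr).
\]
This is a dg functor. So $X=\Phi(A)$ is a complex of bimodules, and $\Phi(Y)\cong Y\otimes_AX$ for $Y\in\cK(A)$.

\begin{lemma}\label{lem:values}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Put $V=\Hom(M,A)$. In $\cD(A)$ there is a triangle
\begin{equation}\label{eq:X}
V\otimes E\xrightarrow{\ e\ }A\longrightarrow X\longrightarrow V\otimes E[1]
\end{equation}
in which $e\circ(1\otimes\iota)\colon V\otimes M\to A$ is the evaluation map. In particular $X_A$ is perfect.
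\item $\Phi(E)\cong E[-2]$.
\item If $Y\in\cK(A)$ and $\Hom(M,Y[i])=0$ for all $i$, then $\Phi(Y)\cong Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ be a dg $S$-module whose cohomology is killed by $\eta$. Choose cocycles representing a homogeneous basis of $H^*(U)$. Each defines a map from a shift of $S$ to $U$, and this map extends over the same shift of $\cone(\eta\colon S[-4]\to S)\cong k$. So $U$ is a direct sum of shifts of $k$ in the derived category of $S$.

(a) As $A$ is injective, $R(A)$ has cohomology $V$, concentrated in degree $0$. The previous paragraph gives $LR(A)\cong V\otimes E$, with the stated description of $e$.

(b) By Lemma \ref{lem:E} and the first paragraph, $LR(E)\cong E\oplus E[-3]$. We may choose the basis so that the first component $c\colon E\to E$ of the evaluation satisfies $c\iota=\iota$. Then $c$ is not nilpotent. Since $E$ is indecomposable, $c$ is invertible. The cone of the evaluation is therefore $E[-3][1]$.

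(c) Here $R(Y)$ is acyclic.
\end{proof}

\begin{lemma}\label{lem:tilting}
$X_A$ is a tilting complex.
\end{lemma}
\begin{proof}
Apply $\Hom(M,-)$ to \eqref{eq:X}. The map $V\otimes\Hom(M,E)\to\Hom(M,A)$ is bijective, so Lemma \ref{lem:E} gives $\Hom(M,X[i])=0$ for $i\neq2$. Together with \eqref{eq:E} this gives
\[
\Hom(E,X[i])=0\quad\text{for }i\neq-1,2 .
\]
By \eqref{eq:X} we also have $H^i(X)=0$ for $i\neq-1,0,2$, and $H^2(X)\cong V\otimes M$. Now consider the long exact sequence
\[
\Hom(V\otimes E,X[i-1])\to\Hom(X,X[i])\to H^i(X)\xrightarrow{\ e^*\ }\Hom(V\otimes E,X[i]).
\]
It shows that $\Hom(X,X[i])=0$ for all $i>0$, provided $e^*$ is bijective for $i=2$.

By \eqref{eq:dual}, this map is dual to
\[
e_*\colon\Hom(X[2],V\otimes E)\longrightarrow\Hom(X[2],A).
\]
The complex $X[2]$ has cohomology in degrees $\leq0$, while $V\otimes E$ and $A$ have cohomology in degrees $\geq0$. So $e_*$ is the map
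\[
\Hom(H^2(X),V\otimes M)\longrightarrow\Hom(H^2(X),A)
\]
induced by evaluation. It is bijective, because $H^2(X)$ is a direct sum of copies of $M$ and $\End(M)=k$. The vanishing for $i<0$ now follows from \eqref{eq:dual}.

Finally, $E\in\thick(A)$ gives $E[-2]\cong\Phi(E)\in\thick(X)$. Then \eqref{eq:X} gives $A\in\thick(X)$.
\end{proof}

\begin{theorem}\label{thm:twist}
$X$ is a two-sided tilting complex, so it defines an element $\Phi\in\DPic(A)$. We have $\Phi(E)\cong E[-2]$, and $\Phi(Y)\cong Y$ whenever $Y\in\cK(A)$ satisfies $\Hom(M,Y[i])=0$ for all $i$.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:values} and \ref{lem:tilting}, it remains to show that $A\to\End(X_A)$ is bijective.

The Euler form $\chi$ on $\cK(A)$ is symmetric by \eqref{eq:dual}. We have $\chi(Q,E)=0$ for every projective $Q$, since the cohomology of $E$ is $M$ in degrees $0$ and $3$. So $E$ is in the radical of $\chi$, and \eqref{eq:X} gives
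\[
\dim\End(X_A)=\chi(X,X)=\chi(A,A)=\dim A .
\]
It therefore suffices to prove injectivity.

Suppose that the kernel is non-zero. Its intersection with the socle of $A$ is a non-zero ideal, so it contains an element $s$ with $t(s)\neq0$. Regard $s$ as an endomorphism of $A_A$. Every map $M\to A$ has image in $\rad A$, and $s\cdot\rad A=0$. Hence $R(s)$ is zero on cohomology. In the derived category of $S$, the object $R(A)$ is a direct sum of unshifted copies of $k$, and $\End(k)=k$. Thus $R(s)=0$ there, and $LR(s)$ is null-homotopic.

Replace $LR(A)$ by the homotopy equivalent complex $V\otimes E$, taken to be bounded. Then $\Phi(s)$ becomes an endomorphism of $\cone(e)$ in triangular form. Its diagonal entries are $s$ and a null-homotopic map. So $\Tr\Phi(s)=t(s)\neq0$, contradicting the assumption that $\Phi(s)=0$ in $\cK(A)$.
\end{proof}

\section{Examples}

\subsection{Brauer graph algebras with two vertices in the graph}\leavevmode
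\medbreak

Let $n\geq5$ be coprime to $6$, and let $B_1,B_2$ be as in Theorem \ref{thm:A}. The algebra $B_a$ has a basis consisting of the idempotents $e_i$, the paths $e_ix^s$ and $e_iy^s$ with $0<s<n$, and the elements $e_ix^n=e_iy^n$.

It is the Brauer graph algebra of the following ribbon graph $\Gamma_a$, and so it is symmetric. There are two vertices, both of multiplicity $1$, joined by $n$ edges labelled by $\ZZ/n\ZZ$. The cyclic order is $i\mapsto i+1$ at one vertex and $i\mapsto i+a$ at the other.

\begin{theorem}[{Opper--Zvonareva \cite[Thm.~A]{OZ}}]\label{thm:OZ}
Two non-local Brauer graph algebras are derived equivalent if and only if their graphs satisfy the following conditions.
\begin{enumerate}
\item They have the same numbers of vertices, edges and faces.
\item They have the same multisets of multiplicities and of face perimeters.
\item Both are bipartite or neither is.
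\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:brauer}
The algebras $B_1$ and $B_2$ are derived equivalent. The group $\Pic_0(B_2)$ is abelian and $\Pic_0(B_1)$ is not. Hence no composite of elementary equivalences joins $B_1$ and $B_2$.
\end{theorem}
\begin{proof}
Both graphs $\Gamma_a$ are bipartite, with two vertices and $n$ edges. The faces of $\Gamma_a$ correspond to the cycles of the permutation $i\mapsto i+1+a$. Since $2$ and $3$ are units modulo $n$, each graph has one face, of perimeter $2n$. So Theorem \ref{thm:OZ} applies.

Put $h=(n+1)/2$. The space $e_iB_2e_{i+1}$ has basis $x_i,\ e_iy^h$, and $e_iB_2e_{i+2}$ has basis $y_i,\ e_ix^2$. So an automorphism $\tau$ of $B_2$ fixing the idempotents has the form
\[
\tau(x_i)=\alpha_ix_i+\beta_ie_iy^h,\qquad\tau(y_i)=\gamma_iy_i+\delta_ie_ix^2 .
\]
Here $\alpha_i,\gamma_i\neq0$, because $\tau$ is invertible on $\rad B_2/\rad^2B_2$. The relation $x_iy_{i+1}=0$ gives
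\[
\alpha_i\delta_{i+1}\,e_ix^3+\beta_i\gamma_{i+1}\,e_iy^{h+1}=0 .
\]
As $3<n$ and $h+1<n$, these two paths are linearly independent. Hence all $\beta_i$ and $\delta_i$ vanish, and $\tau$ just rescales the arrows. Therefore $\Pic_0(B_2)$ is abelian.

The algebra $B_1$ has an involution $\sigma$ that fixes the idempotents and interchanges $x_i$ and $y_i$ for all $i$. Choose $\lambda\in k^\times$ with $\lambda^2\neq1$. Let $\tau$ be the automorphism that multiplies $x_0$ by $\lambda$ and $x_1$ by $\lambda^{-1}$, and fixes the other arrows. The commutator $\tau\sigma\tau^{-1}\sigma^{-1}$ multiplies $x_0$ by $\lambda$ and $y_0$ by $\lambda^{-1}$. It is not scalar on the span of $x_0$ and $y_0$, so it is not inner. Therefore $\Pic_0(B_1)$ is not abelian.

The last claim follows from Theorem \ref{thm:invariant}.
\end{proof}

\begin{corollary}\label{cor:many}
Assume that $\operatorname{char}k\neq2$, and let $r\geq1$. The connected symmetric algebras
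\[
C_m=B_1^{\otimes m}\otimes B_2^{\otimes(r-m)},\qquad0\leq m\leq r,
\]
are derived equivalent. No two of them are joined by a composite of elementary equivalences.
\end{corollary}
\begin{proof}
Tensor products of derived equivalent algebras are derived equivalent \cite[Thm.~2.1]{Ric}. By Theorem \ref{thm:invariant}, it suffices to show that there are exactly $2^m$ homomorphisms $\Pic_0(C_m)\to\ZZ/2\ZZ$.

The algebra $C_m$ is graded by path length. So an automorphism $\tau$ fixing the idempotents induces a graded automorphism $\bar\tau$, and $\tau\bar\tau^{-1}$ is unipotent. The vertices are the elements $v\in(\ZZ/n\ZZ)^r$. Let $\epsilon_j$ be the $j$th unit vector. For $j\leq m$, the arrows $v\to v+\epsilon_j$ span a plane $V_{v,j}$ with basis $x,y$. All other non-zero arrow spaces are lines.

The relations in $V_{v,j}\otimes V_{v+\epsilon_j,j}$ are spanned by $x\otimes y$ and $y\otimes x$. The only decomposable tensors among them are the multiples of these two. So $\bar\tau$ either fixes or interchanges the lines $kx$ and $ky$, and it does the same at $v$ and at $v+\epsilon_j$. Suppose there is an arrow $v\to w$ belonging to another tensor factor. The commutativity relations then show that $\bar\tau$ acts on $V_{v,j}$ and $V_{w,j}$ by proportional matrices. Hence, for each $j$, the choice between fixing and interchanging does not depend on $v$. This defines a homomorphism
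\[
\pi\colon\Pic_0(C_m)\longrightarrow(\ZZ/2\ZZ)^m .
\]
It is surjective, as one sees by applying $\sigma$ in each of the first $m$ factors.

It remains to show that $\ker\pi$ is generated by squares. Since $\operatorname{char}k\neq2$, a unipotent automorphism is the square of an element of the closed subgroup it generates. So we need only consider automorphisms that rescale the arrows.

By the commutativity relations, such a rescaling is a $k^\times$-valued $1$-cocycle on the product of the $r$ underlying graphs. The first cohomology of this product is the product of the first cohomologies. So, up to an inner automorphism, the rescaling is a tensor product of rescalings of the factors. A rescaling $\lambda$ of one factor is subject only to $\prod_i\lambda(x_i)=\prod_i\lambda(y_i)$. This equation defines a torus, in which every element is a square.
\end{proof}

\subsection{The Jacobian algebra of the once-punctured torus}\leavevmode
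\medbreak

Let $Q$ have vertices $\ZZ/3\ZZ$ and arrows $x_i,y_i\colon i\to i+1$, and put
\[
W=x_0x_1x_2+y_0y_1y_2-x_0y_1x_2y_0x_1y_2 .
\]
This is Labardini-Fragoso's quiver with potential for the once-punctured torus \cite{LF}. Let $A$ be its completed Jacobian algebra, with relations
\begin{equation}\label{eq:rel}
x_ix_{i+1}=y_ix_{i+1}y_{i+2}x_iy_{i+1},\qquad y_iy_{i+1}=x_iy_{i+1}x_{i+2}y_ix_{i+1}.
\end{equation}
Ladkani \cite{Lad} proved that $A$ is finite-dimensional and symmetric. It is then $2$-Calabi--Yau tilted by Amiot \cite[Cor.~3.6]{Ami}. Interchanging $x_i$ and $y_i$ for all $i$ preserves \eqref{eq:rel}, and so defines an involution $\sigma\in\Pic_0(A)$.

Let $M$ be the module with $k$ at each vertex, on which $x_0$ and $y_1$ act as $1$ and the other arrows act as $0$. Put $N=\sigma(M)$. On $N$, the arrows $y_0$ and $x_1$ act as $1$.

\begin{lemma}\label{lem:MN}
The module $M$ satisfies Setup \ref{set:M}, and $\Ext^i(M,N)=0$ for all $i\geq0$.
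\end{lemma}
\begin{proof}
Both $M$ and $N$ are uniserial, with composition factors $S_0,S_1,S_2$ from top to socle. They are not isomorphic, since $x_0$ acts as zero on $N$. So $\End(M)=k$ and $\Hom(M,N)=0$. The module $M$ is not projective, since its top and socle differ.

Let $M'$ be $M$ or $N$. An extension $0\to M'\to Z\to M\to0$ is given by six scalars $\xi_i,\upsilon_i$, the components $M_i\to M'_{i+1}$ of $x_i$ and $y_i$, subject to \eqref{eq:rel}. The split extensions form a subspace of dimension $3-\dim\Hom(M,M')$. A path of length five can act non-trivially on $Z$ only if it consists of $x_0y_1$, then one arrow, then the path of length two that acts non-trivially on $M'$.

If $M'=M$, no such path alternates between $x$ and $y$. So the right-hand sides in \eqref{eq:rel} act as zero. The relations for $x_0x_1$, $x_2x_0$, $y_0y_1$ and $y_1y_2$ give
\[
\xi_1=\xi_2=\upsilon_0=\upsilon_2=0 .
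\]
This leaves at most two parameters, so $\Ext^1(M,M)=0$. By Lemma \ref{lem:KR}, Setup \ref{set:M} holds.

If $M'=N$, the only alternating path of this kind is $x_0y_1x_2y_0x_1$, which acts by $\xi_2$. The relations for $x_0x_1$, $y_1y_2$ and $y_0y_1$ give
\[
\xi_0+\xi_1=0,\qquad\upsilon_2=0,\qquad\xi_2=0 .
\]
This leaves at most three parameters, so $\Ext^1(M,N)=0$.

Applying $\sigma$ gives $\Hom(N,M)=\Ext^1(N,M)=0$. Now $\Ext^2(M,N)=0$ by Lemma \ref{lem:KR}. Since $\Omega^4M\cong M$, we get from \eqref{eq:AR}
\[
\Ext^3(M,N)\cong D\uHom(N,M)=0,\qquad\Ext^4(M,N)\cong\uHom(M,N)=0 .
\]
The remaining groups vanish by periodicity.
\end{proof}

Let $E$ and $\Phi$ be the complex and the self-equivalence attached to $M$ in Section 3.

\begin{theorem}\label{thm:torus}
For $m\neq0$, the equivalence $\Phi^m$ is not a composite of elementary equivalences. The composites of elementary equivalences from $A$ to itself form a subgroup of infinite index in $\DPic(A)$.
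\end{theorem}
\begin{proof}
The complex $\sigma E$ has cohomology $N$ in degrees $0$ and $3$. By Lemma \ref{lem:MN}, $\Hom(M,\sigma E[i])=0$ for all $i$. So Theorem \ref{thm:twist} gives
\begin{equation}\label{eq:shift}
\Phi^m(E)\cong E[-2m],\qquad\Phi^m(\sigma E)\cong\sigma E\qquad\text{for all }m\in\ZZ .
\end{equation}
Suppose that $\Phi^m$ is a composite of elementary equivalences, and put $T=\Phi^{-m}(A)$. Theorem \ref{thm:invariant} gives $\sigma T\cong T$. Hence, for all $i$, there are isomorphisms of vector spaces
\[
H^i(\Phi^mE)\cong\Hom(T,E[i])\cong\Hom(T,\sigma E[i])\cong H^i(\Phi^m\sigma E).
\]
By \eqref{eq:shift}, the left side is non-zero exactly for $i\in\{2m,2m+3\}$, and the right side exactly for $i\in\{0,3\}$. So $m=0$.

The composites form a subgroup by Lemma \ref{lem:inverse}. We have just shown that the powers of $\Phi$ lie in pairwise distinct cosets of it.
\end{proof}

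\begin{corollary}\label{cor:stab}
The space $\Stab\cD(A)$ of Bridgeland stability conditions has infinitely many connected components.
\end{corollary}
\begin{proof}
By \cite[Thm.~1.2]{Bri}, this space is Hausdorff and the central charge map to $\Hom(K_0(\cD(A)),\mathbb C)$ is locally injective. The involution $\sigma$ acts trivially on $K_0(\cD(A))$. So its fixed locus is open and closed.

Let $\Sigma$ be the component containing a stability condition with heart $\md A$. This stability condition is fixed by $\sigma$, so every point of $\Sigma$ is fixed. Suppose that $\Phi^{-m}\Sigma=\Sigma$. Then the heart $\Phi^{-m}(\md A)$ is stable under $\sigma$. Hence $E$ and $\sigma E$ have non-zero cohomology in the same degrees with respect to this heart, and \eqref{eq:shift} gives $m=0$. So the components $\Phi^m\Sigma$ are pairwise distinct.
\end{proof}

\end{document}
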